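# The Moreno–Zhou hierarchy functors from the Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno and Zhou attach three numbers to a contact manifold: algebraic planar torsion, planarity, and the order of semi-dilation. Their main theorem says that these are monotone under exact cobordisms and monoidal under disjoint union. Starting from the genus-zero master equations, we prove monotonicity with one fact from calculus, the formula for the variation of a critical value. We also obtain the disjoint-union formulas for planarity and semi-dilation. For torsion we prove one inequality, and equality in several cases. The general equality was originally deduced from a statement about direct sums of $BL_\infty$ algebras, and we show that this statement is false.

## 1. Introduction

Moreno and Zhou [MZ] use rational symplectic field theory (SFT) to define three invariants of a closed contact manifold $Y$, with values in $\mathbb N\cup\{\infty\}$. They are the algebraic planar torsion $\mathrm{APT}(Y)$, the planarity $\mathrm P(Y)$ and, when $\mathrm P(Y)=1$, the order of semi-dilation $\mathrm{SD}(Y)$.

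Their main theorem [MZ, Theorem A] states that these are monoidal functors on the exact cobordism category. That is, they are independent of choices, they do not decrease from the negative to the positive end of an exact cobordism, and

$$\mathrm{APT}(Y_1\sqcup Y_2)=\min_i\mathrm{APT}(Y_i),\tag{1}$$

$$\mathrm P(Y_1\sqcup Y_2)=\begin{cases}0&\text{if some }\mathrm P(Y_i)=0,\\ \max_i\mathrm P(Y_i)&\text{otherwise,}\end{cases}\tag{2}$$

$$\mathrm{SD}(Y_1\sqcup Y_2)=\max_i\mathrm{SD}(Y_i).\tag{3}$$

In [MZ], everything about $\mathrm{SD}$ is conditional on the existence of a natural $U$-map. This is hypothesis (U) below.

**Known proofs.** The proof in [MZ] develops a calculus of signed forests, following Hutchings and Siegel [S]. It constructs $BL_\infty$ morphisms, their compositions, linearizations, pointed maps, and homotopies between pointed maps. Later work [MZ2, Z] uses the same framework.

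The shortest treatment I know is Latschev's [L], which recasts the algebra in the generating functions of Eliashberg, Givental and Hofer [EGH]. It builds morphisms from iterated brackets, studies them and their compositions through sums over trees, and then linearizes. Some of its proofs are sketched.

**Results.**

**Theorem 1.** *Assume (U) in the statements about $\mathrm{SD}$.*

*(a) $\mathrm{APT}$, $\mathrm P$ and $\mathrm{SD}$ are independent of choices and monotone under exact cobordisms.*

*(b) Formulas (2) and (3) hold.*

*(c) The inequality $\le$ holds in (1), so $\mathrm{APT}$ is oplax monoidal. Equality holds if the minimum is at most $2$, or if some $Y_i$ has an augmentation (for example, if it is exactly fillable).*

Theorem 1 contains all of [MZ, Theorem A] except the remaining cases of $\ge$ in (1). **I do not prove those cases.** In [MZ, §3.5], formula (1) is declared clear because the $BL_\infty$ algebra of a disjoint union is a direct sum with no mixed operations. That deduction is invalid.

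**Theorem 2.** *There are two finitely generated $BL_\infty$ algebras over $\mathbb Q$, with strictly action-decreasing operations, each of torsion at least $7$, whose direct sum has torsion at most $6$.*

A proof of (1) would therefore need further geometric information. I do not know whether (1) holds for all contact manifolds. In §4.5 we give a variant of $\mathrm{APT}$ that does satisfy it.

**What is new.** The main simplification is Lemma 5: planarity measures how far an augmentation extends to a solution of a deformed Hamilton–Jacobi equation. Solutions pull back along cobordisms, restrict to components, and add over disjoint unions. This gives monotonicity and (2) at once. The proof uses no forests, no sign computations, no linearized $L_\infty$ morphisms and no $BL_\infty$ homotopies.

Two ingredients are known, and are reproved here. Composition by critical values appears in [EGH]. The chain map in §4.1 is Voronov's nonlinear pullback [V].

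The curve counts are needed to state the theorem. We take their existence and master equations from the literature (§2.2), and claim no simplification of that analysis. No lemma of [MZ] is used.

Theorem 1 is proved in §§3–4. Section 5 checks that our definitions agree with those of [MZ]. Section 6 proves Theorem 2 and is not needed for Theorem 1.

## 2. Setting

### 2.1 Conventions

Let $V$ be a $\mathbb Z/2$-graded $\mathbb Q$-vector space with basis $(q_\gamma)$, and let $A=SV$ be its graded symmetric algebra. Let $p_\gamma$ be a variable of the same parity as $q_\gamma$, and put $\langle p,q\rangle=\sum p_\gamma q_\gamma$.

A *series* is a formal power series in $p$ whose coefficients are polynomials in the $q$-variables of $V$ or of another such space. We write $F=O(p^k)$ if every monomial of $F$ has degree at least $k$ in $p$.

We evaluate series at points whose coordinates lie in an auxiliary supercommutative algebra $\Lambda$ and have the correct parities. The coordinates of $p$ are always nilpotent, and only finitely many are nonzero. All sums are therefore finite. Linear maps are extended over $\Lambda$ by the Koszul rule.

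For even $F$, derivatives are defined by
$$\delta F=\langle\partial_qF,\delta q\rangle+\langle\delta p,\partial_pF\rangle .$$
We make odd quantities even by multiplying them by odd constants $\eta,\eta'\in\Lambda$. The rules of ordinary calculus then hold without signs.

We use *polarization*. A linear map $L$ on $SW$ is the same as the formal power series $L(\exp w)$ in an even element $w\in\Lambda\otimes W$ with nilpotent coefficients. The part of degree $k$ in $w$ records $L|_{S^kW}$. In particular, we identify a linear map $F$ on $SV$ with the series $F(\exp\langle p,q\rangle)$.

### 2.2 The curve counts

A *datum* on $Y$ consists of a nondegenerate contact form, an admissible almost complex structure, a point $o\in Y$, and perturbation data. Let $V$ be spanned by the good Reeb orbits, graded by SFT parity. Orbit multiplicities are absorbed into the $p_\gamma$. Let $t$ be an odd constant, so $t^2=0$.

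We use the following standard package.

**(R1)** A datum gives an odd series $\mathbf h=h+tg$ with $\mathbf h(q,0)=0$. Here $h$ counts connected rational curves in $\mathbb R\times Y$ modulo translation, and $g$ counts those through $(0,o)$. The master equation $\{\mathbf h,\mathbf h\}=0$ holds, that is,
$$\langle\partial_q(\eta\mathbf h),\partial_p(\eta'\mathbf h)\rangle=0.\tag{ME}$$

**(R2)** Let $X$ be an exact cobordism from $Y_-$ to $Y_+$, with any data at its ends. Write $y$ for the $q$-variables of $Y_-$ and $p$ for the $p$-variables of $Y_+$. Rational curves in $X$ give an even series $f(y,p)$ with $f(y,0)=0$ and
$$h^+(\partial_pf,\,p)=h^-(y,\,\partial_yf).\tag{HJ}$$
If a path in $X$ joins $o_-$ to $o_+$, the curves meeting it give an odd series $f'$ with $f'(y,0)=0$. Then (HJ) also holds for $\mathbf h^\pm$ and $\mathbf f=f+tf'$.

**(R3)** On $Y_1\sqcup Y_2$, with data chosen componentwise and $o\in Y_1$, we have $\mathbf h=\mathbf h_1+h_2$. This is because connected curves lie in one component.

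Arbitrary data are allowed in (R2) for the usual reason. Attaching pieces of symplectizations produces any prescribed contact forms up to constant factors, and constant factors do not change the moduli spaces.

The two equations say that the boundary of a one-dimensional moduli space has count zero. Equation (ME) counts two curves joined along one orbit. Each side of (HJ) counts one curve in a symplectization, with a separate cobordism curve attached to each of its ends facing $X$.

This is the genus-zero part of [EGH, §2], with one marked-point variable. Ishikawa's preprint [I] constructs these generating functions and proves their equations in general. A genus-zero construction adapting Pardon's method [P] is given in [MZ, §3.6]. Our proof applies to either.

### 2.3 The invariants

Let $E^kA=\bigoplus_{j=1}^kS^jA$, and write $\odot$ for the outer product. The symbol $1$ denotes the unit of $A=E^1A$. Define an odd operator $D$, preserving each $E^kA$, by
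$$H(w)=h(q,\partial w),\qquad D\exp w=H(w)\odot\exp w .$$
Equivalently, $(1+\eta D)\exp w=\exp(w+\eta H(w))$. The torsion is
$$\mathrm{APT}=\inf\{k-1: 1\in D(E^kA)\}.$$

A *potential* is an even series $\varepsilon(p)$ with $\varepsilon(0)=0$. For a series $F(q,p)$ put
$$F[\varepsilon]=F(\partial\varepsilon(p),p).$$
An *augmentation* is a potential over $\mathbb Q$ with $h[\varepsilon]=0$.

Given an augmentation, write $h(q+\partial\varepsilon(p),p)=\langle m(p),q\rangle+O(q^2)$. Define an operator $\ell$ and a functional $\ell_\bullet$ on each $B^kV=\bigoplus_{j=1}^kS^jV$ by
$$\ell\exp\langle p,q\rangle=\langle m(p),q\rangle\exp\langle p,q\rangle,\qquad \ell_\bullet=g[\varepsilon].$$

Call a potential $u$ *infinitesimal* if its coefficients lie in a square-zero ideal containing $t$. Since $(\partial u)_\gamma=u(q_\gamma\exp\langle p,q\rangle)$, Taylor's formula gives
$$\mathbf h[\varepsilon+u]=t\ell_\bullet+u\circ\ell .\tag{4}$$

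Set
$$\operatorname{ord}(\varepsilon)=\inf\{k:\ \ell_\bullet(c)=1\text{ for some }c\in B^kV\text{ with }\ell c=0\}.$$
Let $\mathrm P(Y,o)=\sup_\varepsilon\operatorname{ord}(\varepsilon)$ and $\mathrm P(Y)=\sup_o\mathrm P(Y,o)$. Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

The next lemma allows us to speak of homology.

**Lemma 3.** $D^2=0$, $\ell^2=0$ and $\ell_\bullet\circ\ell=0$.

*Proof.* Under $\delta w=\eta H(w)$, the quantity $\eta'H(w)$ changes by
$$\langle\partial_q(\eta h),\partial_p(\eta'h)\rangle+\operatorname{Hess}(w)\big(\partial_p(\eta h),\partial_p(\eta'h)\big).$$
The first term vanishes by (ME). The second is symmetric in $\eta,\eta'$ and proportional to $\eta\eta'$, so it vanishes too. Hence
$$(1+\eta'D)(1+\eta D)\exp w=\exp\big(w+\eta H(w)+\eta'H(w)\big).$$
This is symmetric in $\eta,\eta'$, so its $\eta\eta'$-term vanishes. Thus $D^2=0$.

The same computation, with $q$ and $p$ exchanged, shows that $\mathbf h[\varepsilon+u]$ is unchanged under $\delta u=\eta\,\mathbf h[\varepsilon+u]$. By (4), this says $(t\ell_\bullet+u\circ\ell)\circ\ell=0$ for every infinitesimal $u$. ∎

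For $\mathrm{SD}$ we make the assumption of [MZ, §4.1], where $U$ is defined by counting connected curves.

**(U)** For each datum, after further choices, and each augmentation, there is an endomorphism $U$ of $H_*(V,\ell)$. In (R2), $f$ can be chosen so that the linearized cobordism maps (the maps $\psi_1$ of §4.3) commute with $U$ on homology. On a disjoint union, $U$ is the direct sum of the maps for the restricted augmentations.

For $\mathrm P(Y)=1$, set
$$\mathrm{SD}(Y,o)=\sup_\varepsilon\ \inf\{k:\ \ell_\bullet(c)=1\text{ and }U^{k+1}c=0\text{ for some }c\in H_*(V,\ell)\}$$
and $\mathrm{SD}(Y)=\sup_o\mathrm{SD}(Y,o)$. The empty manifold receives the monoidal units, $\mathrm P(\emptyset)=1$ and $\mathrm{SD}(\emptyset)=0$.

## 3. Critical values

**Lemma 4.** *Let $f(y,p)$ be an even series with $f(y,0)=0$. Let $w(q)$ be an even polynomial with nilpotent coefficients. Then*
$$w(q)-\langle p,q\rangle+f(y,p)$$
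*has a unique critical point $(q_w,p_w)$, given by*
$$p_w=\partial w(q_w),\qquad q_w=\partial_pf(y,p_w).$$
*Both $p_w$ and the critical value $\Phi_f(w)$ are power series in $w$ without constant term, with coefficients polynomial in $y$. For first-order variations of $w$, $f$ and $y$,*
$$\delta\big(\Phi_f(w)\big)=(\delta w)(q_w)+(\delta f)(y,p_w)+\langle\partial_yf(y,p_w),\delta y\rangle.\tag{5}$$

*Proof.* Let $I$ be the nilpotent ideal generated by the coefficients of $w$. The map $p\mapsto\partial w(\partial_pf(y,p))$ takes values in vectors with coordinates in $I$. It turns congruence modulo $I^j$ into congruence modulo $I^{j+1}$. So it has a unique fixed point, reached by iteration from $p=0$. The iteration also gives the power series.

Formula (5) holds because moving a critical point does not change the value to first order. ∎

**Pulling back potentials.** Let $f$ satisfy (HJ), and let $\varepsilon$ be any potential for $Y_-$. Apply Lemma 4 to the series $\varepsilon$ and the polynomial $f(\cdot,p)$, and put
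$$(f^*\varepsilon)(p)=\Phi_\varepsilon\big(f(\cdot,p)\big).$$
This is a potential for $Y_+$. The critical point $(y(p),\psi(p))$ satisfies
$$\psi=\partial_yf(y,p),\qquad y=\partial\varepsilon(\psi),\qquad \psi(0)=0.$$
By (5), $\partial(f^*\varepsilon)=\partial_pf(y,p)$. So (HJ), evaluated at $(y(p),p)$, reads
$$\boxed{\,h^+[f^*\varepsilon](p)=h^-[\varepsilon]\big(\psi(p)\big).\,}\tag{6}$$
The same identity holds for $\mathbf h^\pm$ and $\mathbf f$, and for potentials with coefficients in $\mathbb Q[t]$ or $\Lambda$.

## 4. Proof of Theorem 1

In §§4.1–4.3 we fix an exact cobordism and arbitrary data at its ends. In §§4.2–4.3 we also assume that $o_-$ and $o_+$ are joined by a path in the cobordism.

### 4.1 Torsion

Write $\Phi=\Phi_f$, and define $\widehat\Phi\exp w=\exp\Phi(w)$. Since $\Phi(0)=0$, this maps $E^kA^+$ to $E^kA^-$. By (5), the linear term of $\Phi$ is evaluation at a point, so $\widehat\Phi(1)=1$.

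By (5), (HJ) and (5) again,
$$\begin{aligned}\Phi\big(w+\eta H^+(w)\big)-\Phi(w)&=\eta\,h^+(q_w,p_w)\\&=\eta\,h^-\big(y,\partial_yf(y,p_w)\big)=\eta\,H^-(\Phi(w)).\end{aligned}$$
Exponentiating gives $\widehat\Phi D^+=D^-\widehat\Phi$. So $1\in D^+(E^kA^+)$ implies $1\in D^-(E^kA^-)$. Hence $\mathrm{APT}(Y_-)\le\mathrm{APT}(Y_+)$.

If (HJ) holds only up to $O(p^{k+1})$, the same computation gives $\widehat\Phi D^+=D^-\widehat\Phi$ on $E^kA^+$, because $p_w$ has no constant term. We use this in §4.5.

### 4.2 Planarity

**Lemma 5.** *For $k\ge0$, we have $\mathrm P(Y,o)>k$ if and only if there is a potential $\boldsymbol\varepsilon$ over $\mathbb Q[t]$ with*
$$\mathbf h[\boldsymbol\varepsilon]=t\cdot O(p^{k+1}).\tag{7}$$

*Proof.* Write $\boldsymbol\varepsilon=\varepsilon+ts$ with $s$ odd. At $t=0$, equation (7) says that $\varepsilon$ is an augmentation. By (4), the rest says that $\ell_\bullet+s\circ\ell$ vanishes on $B^kV$.

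Such an $s$ exists exactly when $\ell_\bullet$ vanishes on $\ker(\ell|_{B^kV})$, that is, when $\operatorname{ord}(\varepsilon)>k$. It can be taken odd because $\ell_\bullet$ is even and $\ell$ is odd. ∎

By (6) and $\psi(0)=0$, if $\boldsymbol\varepsilon$ solves (7) for $Y_-$, then $\mathbf f^*\boldsymbol\varepsilon$ solves it for $Y_+$. Hence $\mathrm P(Y_-,o_-)\le\mathrm P(Y_+,o_+)$.

### 4.3 Semi-dilation

Let $\varepsilon$ be an augmentation of $Y_-$. By (6), $f^*\varepsilon$ is an augmentation of $Y_+$. Let $\psi_1:V^+\to V^-$ be the linear part of $\psi$.

For infinitesimal $u$, formula (5) gives
$$\mathbf f^*(\varepsilon+u)=f^*\varepsilon+u(\psi(p))+ts,\qquad s=f'(y(p),p).$$
Insert this in (6), expand both sides by (4), and keep the terms linear in $p$. Comparing the terms in $u$ and in $t$ gives, on $V^+$,
$$\psi_1\ell^+=\ell^-\psi_1,\qquad \ell_\bullet^++s\circ\ell^+=\ell_\bullet^-\psi_1 .$$

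So $\psi_1$ is a chain map that preserves the value of $\ell_\bullet$ on homology. By (U), it also commutes with $U$. It therefore sends a class with $\ell_\bullet(c)=1$ and $U^{k+1}c=0$ to another such class. Taking the supremum over $\varepsilon$ gives $\mathrm{SD}(Y_-,o_-)\le\mathrm{SD}(Y_+,o_+)$.

### 4.4 Parts (a) and (b)

Apply the three inequalities to the trivial cobordism, in both directions. This shows that $\mathrm{APT}$ is independent of the datum. It also shows that $\mathrm P(Y,o)$ and $\mathrm{SD}(Y,o)$ depend only on $Y$ and the component containing $o$.

By Stokes' theorem, every component of an exact cobordism has nonempty positive boundary. So each $o_-$ is joined to some $o_+$, and monotonicity follows by taking suprema. If $Y_-=\emptyset$, then $f$ is itself an augmentation, so $\mathrm P(Y_+)\ge1$. This proves (a).

Now let $Y=Y_1\sqcup Y_2$ and $o\in Y_1$, so that $\mathbf h=\mathbf h_1+h_2$. Each summand vanishes when its own $p$-variables do.

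Suppose $\boldsymbol\varepsilon$ solves (7) for $Y$. Setting $p_2=0$ gives a solution for $Y_1$. Setting $p_1=0$ and $t=0$ gives an augmentation of $Y_2$. Conversely, a solution for $Y_1$ plus an augmentation of $Y_2$ is a solution for $Y$. So $\mathrm P(Y,o)$ equals $\mathrm P(Y_1,o)$ if $Y_2$ has an augmentation, and equals $0$ otherwise. This proves (2).

Likewise, every augmentation of $Y$ restricts to a pair of augmentations of $Y_1$ and $Y_2$, and every pair occurs. On $V$, the maps $\ell$ and $\ell_\bullet$ depend only on the linear part of the augmentation. Hence
$$H_*(V,\ell)=H_*(V_1,\ell)\oplus H_*(V_2,\ell),$$
and $\ell_\bullet$ is the functional of $Y_1$ extended by zero. The splitting respects $U$ by (U). Thus $\mathrm{SD}(Y,o)=\mathrm{SD}(Y_1,o)$, which proves (3).

### 4.5 Part (c)

The inclusions $E^kA_i\subset E^k(A_1\otimes A_2)$ commute with $D$ and preserve $1$. This gives $\le$ in (1).

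For a lower bound, put
$$\operatorname{ob}(Y)=\sup\{k:\ h[\varepsilon]=O(p^{k+1})\text{ for some potential }\varepsilon\text{ over }\mathbb Q\}.$$
Suppose $h_2[\varepsilon]=O(p^{k+1})$. Then $f=\langle p_1,y\rangle+\varepsilon(p_2)$ satisfies (HJ) up to $O(p^{k+1})$, with $h^+=h_1+h_2$ and $h^-=h_1$. By the last paragraph of §4.1,
$$\mathrm{APT}(Y_1\sqcup Y_2)\ge\min\{\mathrm{APT}(Y_1),\operatorname{ob}(Y_2)\}.\tag{8}$$
If $Y_2$ has an augmentation, then $\operatorname{ob}(Y_2)=\infty$ and (1) follows.

Next, let $d$ and $[\cdot,\cdot]$ be the operations given by the parts of $H(w)$ of degree one and two. Put $K=H_*(A,d)$. Then $\mathrm{APT}\ge1$ means that $1\ne0$ in $K$. Since $H_*(S^2A,d)=S^2K$, the condition $\mathrm{APT}\ge2$ means that $1$ is not in the span of $[K,K]$.

These conditions are witnessed by a functional on $K$ that sends $1$ to $1$ and, in the second case, kills brackets. The tensor product of two such functionals is another one, because
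$$[a\otimes b,a'\otimes b']=\pm[a,a']\otimes bb'\pm aa'\otimes[b,b'].$$
So (1) holds when the minimum is at most $2$. This completes the proof of Theorem 1. ∎

**A monoidal variant.** By (6), $\operatorname{ob}$ is monotone, hence independent of the datum. Restricting and adding potentials gives $\operatorname{ob}(Y_1\sqcup Y_2)=\min_i\operatorname{ob}(Y_i)$. Taking $Y_1=\emptyset$ in (8) gives $\operatorname{ob}\le\mathrm{APT}$. So $\operatorname{ob}$ is a monoidal functor in the sense of (1). It inherits every upper bound on $\mathrm{APT}$, and it is infinite on exactly fillable manifolds.

## 5. Agreement with the definitions of Moreno and Zhou

The dictionary between the two formalisms is due to Latschev [L]. Here is a direct check.

Under polarization, the operations $p^{k,l}$, $p_\bullet^{k,l}$, $\phi^{k,l}$ and $\epsilon^k$ of [MZ] are the Taylor coefficients of $h$, $g$, $f$ and $\varepsilon$. Their differential $\widehat p$ takes one letter from each of $k$ words, applies $p^{k,l}$, and multiplies by the remaining letters. On $\exp w$ this is the substitution $p=\partial w$. So $\widehat p=D$.

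Their map $\widehat\phi$ is a sum over forests. Thus $\widehat\phi\exp w=\exp T(w)$, where $T(w)$ sums, with symmetry factors, the trees whose vertices are alternately labelled $w$ and $f$.

Let $q$ be the sum of the branches that start at an $f$-vertex, and $p$ the sum of those that start at a $w$-vertex. Removing the first vertex gives $q=\partial_pf(y,p)$ and $p=\partial w(q)$, so $q=q_w$. Varying $w$ marks one $w$-vertex, so $\delta T=(\delta w)(q_w)$. By (5) and $T(0)=0$, we get $T=\Phi_f$.

The remaining identifications follow from the formula $\Phi_f(\langle p,q\rangle+c)=f(y,p)+c$, for constants $c$.

* Their augmentation equation $\widehat\epsilon\,\widehat p=0$ says that $h(q_w,p_w)=0$ for all $w$. This is $h[\varepsilon]=0$, since linear $w$ realize every value of $p_w$.
* Their composite $\epsilon\circ\phi$ is $f^*\varepsilon$. Their linearized map $\phi_\epsilon^{1,1}$ is the $y$-derivative, at $y=\partial\varepsilon(0)$, of the part of $f$ linear in $p$. This is $\psi_1$.
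* Their coordinate changes $\widehat F_{\pm\epsilon}$ have generating series $\langle p,y\rangle\pm\varepsilon(p)$. By (5),
$$\widehat F_\epsilon\,D\,\widehat F_{-\epsilon}\exp\langle p,q\rangle=h(q+\partial\varepsilon(p),p)\odot\exp\langle p,q\rangle,$$
with exponentials taken for $\odot$. The same holds for $g$. So their $\widehat\ell_\epsilon$ and $\widehat\ell_{\bullet,\epsilon}$ are our $\ell$ and $\ell_\bullet$.

## 6. Proof of Theorem 2

By Lemma 3, an odd series $h$ with $h(q,0)=0$ that satisfies (ME) defines a $BL_\infty$ algebra. Direct sums correspond to sums of series in disjoint variables.

Take even generators $a,v$, an odd generator $z$, and a $4\times4$ matrix $x$ of odd generators. Write
$$\langle p,q\rangle=p_aa+p_vv+p_zz+\operatorname{tr}(\theta x).$$
Our two algebras are given by
$$h_{N,\sigma}=p_z(a^2-\sigma p_v)+\operatorname{tr}(\theta^2x)+(1-a)\operatorname{tr}\theta^N,\qquad (N,\sigma)=(7,1)\text{ or }(5,0).$$

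The only conjugate pair that occurs is $(\theta,x)$. So (ME) says that $h_{N,\sigma}$ is invariant under $\delta\theta=\eta\theta^2$. Under this variation,
$$\delta(\theta^j)=\eta\theta^{j+1}\quad(j\text{ odd}),\qquad \delta(\theta^j)=0\quad(j\text{ even}).$$
Also $\operatorname{tr}\theta^{N+1}=0$ by graded cyclicity of the trace. Hence (ME) holds.

If $z$ has action $3$ and the other generators have action $1$, every operation strictly decreases action.

### 6.1 Each algebra has torsion at least 7

We construct a functional $\lambda$ on $E^7A$ that detects $1$.

Let $A_0=\mathbb Q[a,v,z]$, with Hamiltonian $p_z(a^2-\sigma p_v)$ and corresponding operators $H_0$ and $D_0$. Let $\tau:A_0\to\mathbb Q$ be the sum of the coefficients of the monomials $1$ and $a$. It kills $dA_0\subset(a^2)$.

The functional $\tau$ extends to an even functional $\lambda_0$ on $E^7A_0$ with $\lambda_0D_0=0$. For $\sigma=0$, we extend it by zero on longer words. For $\sigma=1$, note that $H_*(A_0,d)=\mathbb Q[a,v]/(a^2)$ is purely even. So is the homology of each $S^jA_0$, and hence that of $E^7A_0/A_0$. The connecting homomorphism is odd and therefore vanishes. Thus $A_0\cap D_0(E^7A_0)=dA_0$, which gives the extension.

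For even $w\in\Lambda\otimes A$, write
$$w=w_0+\operatorname{tr}(\Theta x)+O(x^2),\qquad \Theta\equiv\Theta_0+a\Theta_1\pmod{a^2,v,z},$$
where $\Theta_0$ and $\Theta_1$ are matrices over $\Lambda$. Define
$$\lambda(\exp w)=\lambda_0(\exp w_0)+N\operatorname{tr}(\Theta_0^{N-2}\Theta_1).$$
The second summand is a transgression term of Wess–Zumino type. We have $\lambda(1)=1$.

We compute $\lambda D$ by making the variation $\delta w=\eta H(w)$ and keeping degrees at most $7$ in $w$. We have
$$\delta w_0=\eta H_0(w_0)+\eta(1-a)\operatorname{tr}\Theta^N .$$
So the first summand changes by
$$\eta\,\tau\big((1-a)\operatorname{tr}\Theta^N\big)=\eta N\operatorname{tr}(\Theta_0^{N-1}\Theta_1).\tag{9}$$

Modulo $a^2$, we have $\delta\Theta=\eta\Theta^2+\sigma R_2+R_N$. Here $R_j$ has degree $j$ in $w$, and $R_2$ vanishes when $w$ does not involve $z$.

The term $\eta\Theta^2$ gives $\delta\Theta_0=\eta\Theta_0^2$ and $\delta\Theta_1=\eta(\Theta_0\Theta_1+\Theta_1\Theta_0)$. It changes $\operatorname{tr}(\Theta_0^{N-2}\Theta_1)$ by
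$$\eta\operatorname{tr}\big(\Theta_0^{N-1}\Theta_1-\Theta_0^{N-1}\Theta_1-\Theta_0^{N-2}\Theta_1\Theta_0\big)=-\eta\operatorname{tr}(\Theta_0^{N-1}\Theta_1).$$
After multiplication by $N$, this cancels (9). The term $R_N$ contributes in degree $2N-2\ge8$. The term $\sigma R_2$ contributes in degree $N$.

For $(N,\sigma)=(5,0)$ we conclude that $\lambda D=0$ on $E^7A$. Hence $1\notin D(E^7A)$.

For $(N,\sigma)=(7,1)$, the functional $\lambda D$ vanishes on $E^6A$ and on words of length $7$ that do not involve $z$. Suppose $DX=1$ with $X\in E^7A$. The length-$7$ part of $X$ is a $d$-cycle. Words without $z$ represent all of $H_*(S^7A,d)=S^7H_*(A,d)$. After subtracting a $D$-boundary from $X$, we may therefore assume that this part does not involve $z$. Then $1=\lambda(DX)=0$, a contradiction.

So both torsions are at least $7$.

### 6.2 The direct sum has torsion at most 6

Use unprimed generators for $h_{7,1}$ and primed ones for $h_{5,0}$. Put $\kappa=1-a'$.

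On words whose letters are the $x_{ij}$, the term $\operatorname{tr}(\theta^2x)$ acts, up to sign, as the Chevalley–Eilenberg boundary of $\mathfrak{gl}_4$. We use the classical fact that $H^*(\mathfrak{gl}_4;\mathbb Q)$ is the exterior algebra on the classes $\operatorname{tr}\theta^j$, for $j=1,3,5,7$ [F, Ch. 2, §1].

For $N=5,7$, choose a Chevalley–Eilenberg cycle $Z_N$ of length $N$ on which $\operatorname{tr}\theta^N$ takes the value $1$. Write $Z_7$ in the letters $x$ and $Z_5$ in the letters $x'$. Then
$$DZ_7=1-a.$$
It remains to show that $a\in D(E^7)$.

**Step 1: a deformation.** Let $C$ be the subalgebra generated by $a,z,a',z',x'$. Let $s$ be an even parameter. Adding $s\kappa^2v$ to $w\in\Lambda\otimes C$ sets $p_v=s\kappa^2$. It also changes $p_{a'}$, which does not occur in the Hamiltonian. Hence, for $X\in E^5C[s]$,
$$D\big(\exp(s\kappa^2v)\odot X\big)=\exp(s\kappa^2v)\odot D_sX\tag{10}$$
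as power series in $s$. Here $D_s$ is the differential of the Hamiltonian
$$p_z(a^2-s\kappa^2)+p_{z'}a'^2+\operatorname{tr}(\theta'^2x')+\kappa\operatorname{tr}\theta'^5 .$$

**Step 2: a quotient.** The first two terms give the Koszul differential of a regular sequence. The other operations differentiate only $x'$. So $D_s$ descends along the projection
$$C[s]\to\mathcal O[x'],\qquad \mathcal O=\mathbb Q[s,a,a']/(a^2-s\kappa^2,\ a'^2),$$
which sends $z$ and $z'$ to $0$.

Grade by degree in $z,z'$. The projection is then a quasi-isomorphism of bounded complexes of free $\mathbb Q[s]$-modules, so it is a homotopy equivalence. It induces quasi-isomorphisms on symmetric powers over $\mathbb Q[s]$. By the length filtration, it induces one on $E^5$.

**Step 3: a primitive for $s^2a$.** In $\mathcal O$, the element $\kappa$ is a unit, and $b=a/\kappa$ satisfies $b^2=s$. Let $Z_5(c)$ denote $Z_5$ with each of its five letters multiplied by $c$. Put
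$$\overline X=Z_5\Big(\frac{\sqrt s+b}{2}\Big)-Z_5\Big(\frac{\sqrt s-b}{2}\Big).$$
In the multilinear expansion, only terms with an odd number of factors $b$ survive. They contain even powers of $\sqrt s$, so $\overline X$ is defined over $\mathbb Q[s]$.

After inverting $\sqrt s$, the elements $e_\pm=(1\pm b/\sqrt s)/2$ are idempotents. Multiplication by an idempotent preserves Lie brackets, so $D_sZ_5(e_\pm)=\kappa e_\pm$. Therefore
$$D_s\overline X=s^{5/2}\kappa(e_+-e_-)=s^2\kappa b=s^2a .$$
The modules are free, so this identity already holds over $\mathbb Q[s]$.

By Step 2, the cycle $s^2a$ is also a boundary before passing to the quotient. Say $s^2a=D_sX$ with $X\in E^5C[s]$. The coefficient of $s^2$ in $\exp(s\kappa^2v)\odot X$ has length at most $7$, and by (10) its differential is $a$.

Thus $1=(1-a)+a\in D(E^7)$, and the direct sum has torsion at most $6$. ∎
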